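\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On Classifying Processes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Morvai and Weiss which shows that observations of a stationary
and ergodic binary process cannot decide whether it is a Markov chain of some finite order, or whether
it is finitarily Markovian. The process we construct either tosses a coin or copies one of its earlier
symbols at each step.
\end{abstract}

\section{Introduction and Statement of Results}

Let $\cal G$ be a class of stationary and ergodic binary processes, and write $X_m^n=(X_m,\dots,X_n)$.
Functions $g_n:\{0,1\}^n\to\{YES,NO\}$ form a \emph{classification for $\cal G$ in probability} if, for
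every stationary and ergodic binary process $\{X_n\}$, the probability that $g_n(X_1^n)$ correctly
answers the question ``is the process in $\cal G$?'' tends to one. They form a \emph{pointwise
classification} if almost surely only finitely many answers are wrong. The second property implies the
first.

Bailey (1976) proved that the class ${\cal M}_{mix}$ of mixing Markov chains of all finite orders has no
pointwise classification; related questions are treated in Ornstein and Weiss (1990). Morvai and Weiss
(2005) ruled out both kinds of classification for the class of all finite order Markov chains, and also
for the larger class defined next. All our processes are indexed by the integers.

\bigskip
\noindent
{\bf Definition:} A stationary and ergodic binary process $\{X_n\}$ is \emph{finitarily Markovian} if
almost every past $x_{-\infty}^{-1}$ admits a finite $K$ such that
$$
P(X_0=1\mid X_{-K-i}^{-K-1}=y,\ X_{-K}^{-1}=x_{-K}^{-1})=P(X_0=1\mid X_{-K}^{-1}=x_{-K}^{-1})
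$$
for every $i\ge1$ and $y\in\{0,1\}^i$ for which the left side is defined and positive.

\bigskip
\noindent
Every process used in our proof has the following form.

\begin{example}\label{example}
Let $U_n$ and $\xi_n$, $n\in\mathbb Z$, be independent random variables, each $U_n$ uniform on $(0,1)$
and each $\xi_n$ uniform on $\{0,1\}$. By \emph{lags} we mean variables $L_n=\ell(U_n)$, where
$\ell:(0,1)\to\{0,1,2,\dots\}$ is measurable and $P(L_n=0)=1/2$. The \emph{copying process} with these
lags is given by
\begin{equation}\label{copy}
X_n=\left\{\begin{array}{ll}
\xi_n & \mbox{if $L_n=0$,}\\
X_{n-L_n} & \mbox{if $L_n>0$.}
\end{array}\right.
\end{equation}
More precisely, start a path at $n$, keep jumping from the current site $s$ to $s-L_s$ until a site with
$L_s=0$ is reached, and let $X_n$ be the value of $\xi_s$ at that site.
\end{example}

\begin{theorem}\label{thm}
Let $g_n:\{0,1\}^n\to\{YES,NO\}$ satisfy
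\begin{equation}\label{yes}
\limsup_{n\to\infty}P(g_n(Y_1^n)=YES)=1
\end{equation}
whenever $\{Y_n\}$ is a stationary and ergodic binary Markov chain of finite order with transition
probabilities in $[1/4,3/4]$. Then one can construct a stationary and ergodic binary process $\{X_n\}$
which is not finitarily Markovian and for which
$$
\limsup_{n\to\infty}P(g_n(X_1^n)=YES)=1 .
$$
If in addition
\begin{equation}\label{no}
\limsup_{n\to\infty}P(g_n(Y_1^n)=NO)=1
\end{equation}
whenever $\{Y_n\}$ is a stationary and ergodic binary process which is not finitarily Markovian, then
the same process $\{X_n\}$ also satisfies
$$
\limsup_{n\to\infty}P(g_n(X_1^n)=NO)=1 .
$$
\end{theorem}

\noindent
This contains Theorem 1 of Morvai and Weiss (2005). That theorem assumes (\ref{yes}) and (\ref{no}) with
limits in place of upper limits, the former for all stationary and ergodic binary Markov chains of finite
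order, and it produces a stationary and ergodic binary process with both upper limits equal to one.

\begin{corollary}\label{cor}
No sequence $g_n$ has $P(g_n(Y_1^n)=YES)\to1$ for all processes in ${\cal M}_{mix}$ and
$P(g_n(Y_1^n)=NO)\to1$ for all stationary and ergodic binary processes which are not finitarily
Markovian. Hence a class of finitarily Markovian processes which contains ${\cal M}_{mix}$ has no
classification, either pointwise or in probability.
\end{corollary}

\begin{remark}
The second assertion includes Bailey's theorem and both corollaries of Morvai and Weiss (2005). The
first shows that the two hypotheses of their theorem are in fact incompatible. Their statement leaves
this open, since it allows the oscillating process to be finitarily Markovian without being Markov. Our
construction does not rely on this incompatibility, as it uses (\ref{yes}) alone.
\end{remark}

\begin{remark}
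Morvai and Weiss alternate between Markov approximations and approximations which are not finitarily
Markovian. The latter require a synchronizing word and a zero entropy process of full support, and a
further lemma is needed to show that the limit is ergodic. Gallo and Leonardi (2015) gave a topological
proof that finite order Markov chains cannot be classified, and their method adapts to finitarily
Markovian processes. It uses Baire's theorem, the fact that ergodic measures form a $G_\delta$ set, and
two density lemmas, one of which rests on an existence and uniqueness theorem for chains of infinite
order.

The proof below needs no alternation, density lemma, category argument or ergodicity criterion. Beyond
elementary probability it uses one textbook fact: if $\{Z_n\}$ is i.i.d.\ and $f$ is measurable, then
$\{f(\dots,Z_{n-1},Z_n)\}$ is stationary and ergodic (Billingsley (1995), Theorem 36.4).
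\end{remark}

\begin{remark}
Copying processes are not new. With bounded lags they are the discrete autoregressive processes of
Jacobs and Lewis (1983); see also Raftery (1985). For unbounded lags and the backward construction see
Comets, Fern\'andez and Ferrari (2002) and De Santis and Piccioni (2015). Lemma~\ref{basic} below
collects standard properties of such processes. It is also a familiar device to fix a sample size and
then make all later changes too rare to be seen in that sample. Versions of it appear in Bailey (1976),
Morvai and Weiss (2005) and Ryabko (2010), and Yao (2026) implements it with rare i.i.d.\ markers for the
problem of testing independence. Our contribution is to apply this device to the lag distribution. The
limit of the Markov chains is then visibly ergodic and visibly not finitarily Markovian.
\end{remark}

\section{Proofs}

\begin{lemma}\label{basic}
The copying process $\{X_n\}$ with lags $L_n$ is almost surely well defined, it is stationary and
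ergodic, and with $p_j=P(L_0=j)$,
\begin{equation}\label{kernel}
P(X_0=1\mid X_{-\infty}^{-1})=\frac14+\sum_{j\ge1}p_jX_{-j}\ \in\ \left[\frac14,\frac34\right].
\end{equation}
If $\{X'_n\}$ is the copying process with lags $L'_n$, built from the same $U_n$ and $\xi_n$, then
\begin{equation}\label{close}
P(X_n\ne X'_n)\le 2P(L_0\ne L'_0).
\end{equation}
\end{lemma}
{\bf Proof:}
Follow the path from $n$ determined by the lags $L_s$. The event that it is at site $s$ after $i$ jumps
depends only on the $U_t$ with $t>s$, so it is independent of $U_s$. Thus, given that the path makes at
least $i$ jumps, the variable $U_s$ at the site reached after $i$ jumps is uniform.

It follows that the path makes at least $i$ jumps with probability $2^{-i}$, so it stops almost surely.
It also follows that the path visits a site with $L_s\ne L'_s$ with probability at most
$\sum_{i\ge0}2^{-i}P(L_0\ne L'_0)$. If it visits no such site, the paths defining $X_n$ and $X'_n$
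coincide. This proves (\ref{close}).

Since $X_n$ is a fixed measurable function of $(\dots,Z_{n-1},Z_n)$, where the $Z_s=(U_s,\xi_s)$ are
i.i.d., the process is stationary and ergodic, and $X_{-\infty}^{-1}$ is independent of $(L_0,\xi_0)$.
Now (\ref{kernel}) follows from (\ref{copy}) and $p_0=\sum_{j\ge1}p_j=1/2$. \hfill$\Box$

\begin{lemma}\label{memory}
If $P(L_0=j)>P(L_0>j)$ for all $j\ge1$, then the copying process is not finitarily Markovian.
\end{lemma}
{\bf Proof:}
By (\ref{kernel}), every finite word has positive probability. Fix any $K\ge0$ and any word
$x_{-K}^{-1}$. For $b\in\{0,1\}$, averaging (\ref{kernel}) gives
$$
P(X_0=1\mid X_{-K-1}=b,\ X_{-K}^{-1}=x_{-K}^{-1})=\frac14+\sum_{j=1}^Kp_jx_{-j}+b\,p_{K+1}+r_b,
$$
where $0\le r_b\le P(L_0>K+1)<p_{K+1}$. Both values are positive, and the one for $b=1$ is strictly
larger than the one for $b=0$. So they cannot both equal $P(X_0=1\mid X_{-K}^{-1}=x_{-K}^{-1})$.
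\hfill$\Box$

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm}:}
Put $q_1=1/2$ and $N_0=0$. Suppose $q_1>\dots>q_k>0$ and $N_{k-1}$ have been chosen, and let
$\{X_n^{(k)}\}$ be the copying process with lags
$$
L_n^{(k)}=\#\{1\le j\le k:\ U_n<q_j\}.
$$
These lags are at most $k$, so by Lemma~\ref{basic} this process is a stationary and ergodic Markov
chain of order at most $k$, with transition probabilities in $[1/4,3/4]$. By (\ref{yes}) we may choose
$N_k>N_{k-1}$ such that
$$
P\bigl(g_{N_k}(X_1^{(k)},\dots,X_{N_k}^{(k)})=YES\bigr)>1-q_k .
$$
Put $q_{k+1}=q_k/(3N_k)$ and continue.

Since $q_k\to0$, the lags
$$
L_n=\#\{j\ge1:\ U_n<q_j\}
$$
are finite. Let $\{X_n\}$ be their copying process. It is stationary and ergodic by Lemma~\ref{basic}.
It is not finitarily Markovian by Lemma~\ref{memory}, because for $j\ge1$,
$$
P(L_0=j)=q_j-q_{j+1}>q_{j+1}=P(L_0>j).
$$
We have $P(L_0\ne L_0^{(k)})=q_{k+1}$. So by (\ref{close}), the processes $\{X_n\}$ and $\{X_n^{(k)}\}$
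differ at one or more of the times $1,\dots,N_k$ with probability at most $2N_kq_{k+1}<q_k$. Therefore
$$
P\bigl(g_{N_k}(X_1^{N_k})=YES\bigr)>1-2q_k\to1 ,
$$
which proves the first assertion. The second is (\ref{no}) applied to $\{X_n\}$ itself. \hfill$\Box$

\bigskip
\noindent
{\bf Proof of Corollary \ref{cor}:}
A stationary Markov chain of finite order with positive transition probabilities is mixing, so a sequence
$g_n$ as in the first assertion would satisfy (\ref{yes}). The process of Theorem~\ref{thm} would then
have $\liminf_nP(g_n(X_1^n)=NO)=0$, although it is not finitarily Markovian. This is a contradiction.
A classification for any class in the second assertion would be such a sequence. \hfill$\Box$

\section*{References}

\begin{list}{}{\leftmargin=2em \itemindent=-2em \itemsep=0pt}

\item Bailey, D. H. (1976). \emph{Sequential Schemes for Classifying and Predicting Ergodic Processes.}
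Ph.D. thesis, Stanford University.

\item Billingsley, P. (1995). \emph{Probability and Measure}, 3rd ed. Wiley, New York.

\item Comets, F., Fern\'andez, R. and Ferrari, P. A. (2002). Processes with long memory: regenerative
construction and perfect simulation. \emph{Ann. Appl. Probab.} {\bf 12}, 921--943.

\item De Santis, E. and Piccioni, M. (2015). One-dimensional infinite memory imitation models with noise.
arXiv:1508.00867.

\item Gallo, S. and Leonardi, F. (2015). Nonparametric statistical inference for the context tree of a
stationary ergodic process. \emph{Electron. J. Stat.} {\bf 9}, 2076--2098. arXiv:1411.7650.

\item Jacobs, P. A. and Lewis, P. A. W. (1983). Stationary discrete autoregressive-moving average time
series generated by mixtures. \emph{J. Time Ser. Anal.} {\bf 4}, 19--36.

\item Morvai, G. and Weiss, B. (2005). On classifying processes. \emph{Bernoulli} {\bf 11}, 523--532.
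arXiv:0710.3775.

\item Ornstein, D. S. and Weiss, B. (1990). How sampling reveals a process. \emph{Ann. Probab.} {\bf 18},
905--930.

\item Raftery, A. E. (1985). A model for high-order Markov chains. \emph{J. Roy. Statist. Soc. Ser. B}
{\bf 47}, 528--539.

\item Ryabko, D. (2010). Discrimination between $B$-processes is impossible. \emph{J. Theoret. Probab.}
{\bf 23}, 565--575.

\item Yao, S. (2026). Independence is not always consistently testable. arXiv:2608.07860.

\end{list}

\end{document}
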